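# Separation of the Exchange-Correlation Potential to All Orders: Convergence and Long-Range Behavior for Closed-Shell Atoms

Claude

*Autonomous unpublished manuscript*

## Abstract

The exchange potential of density functional theory is meant to be the first term in an expansion of the exchange-correlation potential in the interaction strength at fixed density. This term has been computed numerically for the Be and Ne atoms, but the expansion has been justified only in a one-dimensional box. We prove that it converges at weak coupling, uniformly on all of $\mathbb R^3$, for Coulomb electrons with any spherical closed-shell Kohn-Sham density whose highest level is a single shell. In particular, the optimized effective potential equation for such a density always has a bounded continuous solution, unique up to a constant. We determine the tail of every order through $r^{-4}$. The second-order correlation potential, whose existence for free atoms has been disputed, exists and vanishes at infinity. If the highest shell is not an $s$ shell, the correlation potential can decay as slowly as $r^{-3}$, and we give an example where it does. Under explicit spectral hypotheses, the analyticity and the tail formula also hold at the physical interaction strength.

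## I. Introduction

In Kohn-Sham density functional theory [1], exchange and correlation are separated by comparing the interacting system with a non-interacting system of the same density. Görling and Levy [2] made this comparison systematic. They multiplied the interaction by a coupling constant $\lambda$, adjusted the external potential to keep the density fixed, and expanded formally in $\lambda$. The first order gives the exchange potential, which obeys the integral equation of the optimized effective potential (OEP) method [3]. The higher orders make up the correlation potential.

Filippi, Umrigar and Gonze [4] solved this equation numerically with accurate Kohn-Sham orbitals and so separated the potentials of Be and Ne. Its solvability was taken for granted. Uniqueness was later discussed in Ref. [5], and a rigorous formulation of the equation was given in Ref. [6]. Recently, Corso and Laestadius [7] proved the existence of the exchange potential and the convergence of the Görling-Levy series for spinless fermions on a bounded interval. Su and Liu [8] proved local analyticity of the non-interacting density-to-potential map on closed manifolds. In both settings the density is bounded away from zero, so these results do not apply to a free atom. In the whole space, even Kohn-Sham representability of a molecular density can fail [9].

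The tail of an atom is also where the formal theory has been questioned. Almbladh and von Barth [10] derived, by asymptotic arguments, a $-1/r$ tail of the exchange-correlation potential with corrections from the multipole moments and polarizability of the ion. Facco Bonetti *et al.* [11] found that the second-order correlation potential cannot be made to vanish at infinity. Niquet, Fuchs and Gonze [12] obtained instead a decay as $r^{-4}$. Engel, Jiang and Facco Bonetti [13] then argued that the second-order equation has no solution when continuum states are present.

In this paper we construct the separation to all orders for closed-shell atoms in the whole space, with the unmodified Coulomb interaction and a point nucleus. Like Refs. [7,8], we use an implicit function theorem. We apply it to the conditional amplitude [14], that is, to the wave function divided by the square root of the density. The main step is to show that the resulting response operator is the identity plus a compact operator on bounded radial potentials. This requires control of the amplitude at infinity, which also gives the tail of the potential.

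Sec. II introduces the notation and states the results. In Sec. III we derive the long-range form of the potential, and in Sec. IV we prove the convergence of the expansion. Sec. V compares the results with earlier work and with an approximate separation scheme. Appendix A contains the pointwise estimates and Appendix B the example.

## II. Theoretical background

We use atomic units. On antisymmetric functions of $M$ electrons with spin, let

$$
H_M(v,\lambda)=\sum_{j=1}^M\Big[-\tfrac12\nabla_j^2+v(r_j)\Big]+\lambda V_{\rm ee},\qquad V_{\rm ee}=\sum_{i<j}\frac1{|\mathbf r_i-\mathbf r_j|}.
\tag{1}
$$

Let $v_s$ be a real radial potential such that, for some $Z\ge0$, the function $v_s+Z/r$ is bounded and tends to zero at infinity. We fill all spin orbitals $\phi_i$ of $h=-\frac12\nabla^2+v_s$ with energies $\epsilon_i$ up to a level $\epsilon_H<0$. This gives an $N$-electron determinant $\Phi$ with density $\rho$. We call $\rho$ a **closed-shell density** if the level $\epsilon_H$ consists of a single shell. The angular momentum of that shell is denoted by $l$.

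Put $R=\sqrt\rho$, which is positive because the lowest orbital is positive. With real orbitals and $\nu_i=\phi_i/R$, the Kohn-Sham equations give

$$
(h+U)R=\epsilon_HR,\qquad U=\sum_i\Big[\tfrac12|\nabla\nu_i|^2+(\epsilon_H-\epsilon_i)|\nu_i|^2\Big].
\tag{2}
$$

The orbitals are locally Lipschitz [15]. At large $r$, each reduced radial function solves $u''=[\kappa_i^2+o(1)]u$ with $\kappa_i^2=-2\epsilon_i$. The Riccati equation for $u'/u$ then shows that the decaying solution has $u'/u\to-\kappa_i$. The lower shells are therefore exponentially small relative to the highest one, and so are their derivatives. It follows that $U$ and $\mathbf b=\nabla R/R$ are bounded, and that at infinity

$$
\mathbf b\cdot\hat{\mathbf r}\to-\kappa_H,\qquad U=\frac{l(l+1)}{2r^2}+\text{exponentially small terms}.
\tag{3}
$$

We shall use the operator

$$
L=-\tfrac12\nabla^2-\mathbf b\cdot\nabla=-\frac1{2\rho}\nabla\cdot\rho\nabla ,
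\tag{4}
$$

and the Banach space $\mathcal Y$ of radial functions $\tau$ for which $\tau$, $\nabla\tau$ and $L\tau$ are bounded.

Now let $\lambda\ge0$, and let $w$ be a real bounded radial function that vanishes at infinity. We call the pair $(\lambda,w)$ **regular** if:

1. $H_N(v_s+w,\lambda)$ has an isolated nondegenerate ground state $\Psi$ with density $\rho$. Its energy is denoted by $E$.
2. The bottom $E^+$ of the spectrum of $H_{N-1}(v_s+w,\lambda)$ is an isolated eigenvalue, whose eigenspace is a single doublet term with orbital angular momentum $l$.
3. $E-E^+=\epsilon_H$.

The pair $(0,0)$ is regular for every closed-shell density, since the lowest states of the non-interacting ion are the holes in the highest shell.

The exchange-correlation potential at coupling $\lambda$ is defined by

$$
w=-\lambda v_{\rm H}-v_{\rm xc}^\lambda ,
\tag{5}
$$

where $v_{\rm H}$ is the Hartree potential of $\rho$. Let $\Theta$ be a normalized ground state of the ion with zero angular momentum about the $z$ axis, and let $M_k=\sum_j r_j^kP_k(\cos\theta_j)$. The quadrupole moment and the polarizability of the ion are

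$$
q=\langle\Theta,M_2\Theta\rangle,\qquad \alpha=2\langle M_1\Theta,(H_{N-1}-E^+)^{-1}M_1\Theta\rangle>0 .
\tag{6}
$$

**Theorem.** *Let $\rho$ be a closed-shell density and let $(\lambda_0,w_0)$ be regular. There is a disc $D\subset\mathbb C$ centered at $\lambda_0$ with the following properties.*

*(a) There is a holomorphic map $\lambda\mapsto w_\lambda$ from $D$ to the bounded continuous radial functions, with the supremum norm, such that $w_{\lambda_0}=w_0$ and $(\lambda,w_\lambda)$ is regular for all real $\lambda\ge0$ in $D$.*

*(b) The quantities (6) extend holomorphically to $D$, and uniformly for $\lambda\in D$,*

$$
v_{\rm xc}^\lambda(r)=-\frac\lambda r+\frac{\lambda\,q(\lambda)}{r^3}-\frac{\lambda^2\alpha(\lambda)}{2r^4}+O(r^{-5}).
\tag{7}
$$

*(c) Let $F_\lambda[\rho']$ be the minimum of the kinetic energy plus $\lambda\langle V_{\rm ee}\rangle$ over wave functions with density $\rho'$. For real $\tau\in\mathcal Y$ with $\int\rho\tau=0$, the function $F_\lambda[\rho(1+\tau)]$ is jointly analytic near $(\lambda,\tau)=(\lambda_0,0)$. Its density derivative at $\tau=0$ is $-(v_s+w_\lambda)$, up to a constant.*

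At $\lambda_0=0$ no hypothesis is needed beyond the form of the density. There we write $q(\lambda)=\sum q_k\lambda^k$ and $\alpha(\lambda)=\sum\alpha_k\lambda^k$. Let $Q$ project on the unoccupied orbitals, and let $K$ be the exchange operator of $\Phi$, so that the Fock operator contains $-K$.

**Corollary.** *For every closed-shell density there is $\lambda_*>0$ such that*

$$
v_{\rm xc}^\lambda=\lambda v_{\rm x}+\sum_{k\ge2}\lambda^kv_{\rm c}^{(k)}\qquad(|\lambda|<\lambda_*),
\tag{8}
$$

*with absolute convergence in the supremum norm on $\mathbb R^3$. Each coefficient is bounded and continuous, and is the derivative of the corresponding Görling-Levy energy in the sense of (c). Up to a constant, $v_{\rm x}$ is the only bounded solution of the OEP equation*

$$
\sum_i\phi_i(\mathbf r)\,\big[Q(h-\epsilon_i)^{-1}Q\,(v_{\rm x}+K)\phi_i\big](\mathbf r)=0 .
\tag{9}
$$

*It satisfies $\langle\phi_H,(v_{\rm x}+K)\phi_H\rangle=0$ for the orbitals $\phi_H$ of the highest shell. At infinity,*

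$$
v_{\rm x}=-\frac1r+\frac{q_0}{r^3}+O(r^{-5}),\qquad q_0=-\frac{l(l+1)}{(2l-1)(2l+3)}\langle r^2\rangle_H,
\tag{10}
$$

$$
v_{\rm c}^{(k)}=\frac{q_{k-1}}{r^3}-\frac{\alpha_{k-2}}{2r^4}+O(r^{-5}).
\tag{11}
$$

*If $l=0$, all $q_k$ vanish. There are closed-shell densities with $l=1$ and $q_1\ne0$.*

Eq. (9), in which a sum over spin is understood, is the equation solved in Ref. [4]. The Green's functions used there also contain occupied orbitals, whose contributions cancel in pairs.

## III. Long-range form of $v_{\rm xc}$

We regard a wave function as a function of the position $\mathbf r$ of electron 1. Its values lie in the Hilbert space $\mathcal H$ of the spin of electron 1 and the remaining $N-1$ electrons. The norm of $\mathcal H$ is written $|f|$. The pairing without complex conjugation is written $(f,g)$, so that $\langle f,g\rangle=(\bar f,g)$. We set

$$
B=1-\tfrac12\sum_{j\ge2}\nabla_j^2,\qquad |f|_1=|B^{1/2}f|,\qquad W(\mathbf r)=\sum_{j\ge2}\frac1{|\mathbf r-\mathbf r_j|}.
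$$

An operator $T$ on $\mathcal H$ is *of first order* if $|Tf|\le C|f|_1$. By Hardy's inequality, all Coulomb potentials in Eq. (1) are of first order, and $W(\mathbf r)$ is so uniformly in $\mathbf r$. Approximation by smooth functions shows that $W(\mathbf r)f$ is continuous in $\mathbf r$ whenever $|f|_1<\infty$.

We call an $\mathcal H$-valued function $f$ *admissible* if $Rf\in H^2(\mathbb R^{3N})$. We call it *physical* if $Rf$ is antisymmetric in all $N$ electrons and invariant under space and spin rotations. The pairing of two physical functions is radial. We use the norms

$$
\|f\|_k=\operatorname*{ess\,sup}_{\mathbf r}\,(1+r)^k|f|,\qquad [f]_k=\operatorname*{ess\,sup}_{\mathbf r}\,(1+r)^k\big(|\nabla f|+|f|_1\big),
$$

where $\nabla$ acts on $\mathbf r$. The following estimates are proved in Appendix A.

**Lemma.** *Let $f$ be admissible and $(L+\mathcal T)f=g$, where $\mathcal T(\mathbf r)-B$ is of first order uniformly in $\mathbf r$.*

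*(a) For every real $k$, $[f]_k\le C(\|f\|_k+\|g\|_k)$. A bound of the same form holds for the Hölder-$\frac12$ norms of $\nabla f$ and $B^{1/2}f$ on any fixed ball.*

*(b) If $\operatorname{Re}\langle f,\mathcal Tf\rangle\ge\gamma|f|^2$ for $r>r_0$, with $\gamma>0$, then $[f]_k\le C(\|g\|_k+\|Rf\|_{H^2})$ for $k\ge0$.*

*(c) If $\operatorname{Re}\langle f,\mathcal Tf\rangle\ge-C_0r^{-2}|f|^2$ for $r>r_0$, then $[f]_{-1}\le C(\|g\|_0+\|Rf\|_{H^2})$.*

*The constants depend on $\mathcal T$ only through the stated bounds.*

By Eq. (2), conjugation with $R$ gives

$$
R^{-1}\big[H_N(v_s+w,\lambda)-E\big]R=L+\mathcal N,\qquad \mathcal N(\mathbf r)=w(r)-U(r)+\lambda W(\mathbf r)+A,
\tag{12}
$$

where $A=H_{N-1}(v_s+w,\lambda)-E+\epsilon_H$. At a regular pair, the conditional amplitude $n=\sqrt N\,\Psi/R$ is admissible and physical, and can be taken real. It satisfies

$$
(L+\mathcal N)n=0,\qquad(n,n)=1.
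\tag{13}
$$

We must also treat complex $(\lambda,w,E)$ close to their values at the regular pair, with $w$ bounded and radial. Let $\Pi$ be the Riesz projection in $\mathcal H$ onto the perturbed ground term of the ion. It is holomorphic in $(\lambda,w)$ [15] and symmetric for the pairing $(\cdot,\cdot)$. By Schur's lemma, $A\Pi=\mu\Pi$ for a number $\mu$, which vanishes at the regular pair. The replacement

$$
w\to w+\mu,\qquad E\to E+N\mu
\tag{14}
$$

leaves $\mathcal N$ unchanged and makes $A\Pi=0$. In this section we assume that it has been made. We write $A^{-1}$ for the inverse on the range of $1-\Pi$.

**Proposition 1.** *For such parameters, let $n$ be an admissible physical solution of Eq. (13), with $\|n\|_0+\|Rn\|_{H^2}$ bounded by a fixed constant. Then $w$ is continuous, and Eq. (7) holds with a uniform remainder.*

*Proof.* Applying $L$ to $(n,n)=1$ gives

$$
w-U=-\big(n,(A+\lambda W)n\big)-\tfrac12(\nabla n,\nabla n).
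\tag{15}
$$

The right side is continuous by Lemma (a). The case $(\lambda,w)=(0,0)$ shows that $U$ is continuous, and hence so is $w$.

In the range of $\Pi$, the spin singlets with zero angular momentum about $\hat{\mathbf r}$ form a one-dimensional space. We span it by a vector $e(\hat{\mathbf r})$ that is covariant under rotations, with $(e,e)=1$. It can be chosen real at the regular pair and holomorphic nearby. Its components are spherical harmonics of order $l$, so $\nabla^2e=-l(l+1)e/r^2$. For every physical $f$, the projection $\Pi f$ is a radial function times $e$. In particular,

$$
n=c(r)\,e+m,\qquad\Pi m=0 .
$$

We move the monopole part of $W$ into the scalar potential:

$$
\mathcal N=V+A+\lambda X,\qquad X=W-\frac{N-1}{\max(r,1)},\qquad V=w-U+\frac{\lambda(N-1)}{\max(r,1)}.
$$

The multipole operators $M_k$ now refer to the axis $\hat{\mathbf r}$. The ground term has a definite parity, so $\Pi M_k\Pi=0$ for odd $k$.

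By the Combes-Thomas argument [16], $e$ and $A^{-1}M_1e$ decay exponentially in $H^2$, uniformly in the parameters. We use the Legendre expansion where all $r_j<r/2$, and Hardy's inequality elsewhere. This gives, in the norm of $\mathcal H$,

$$
Xe=\sum_{k=1}^3\frac{M_ke}{r^{k+1}}+O(r^{-5}),\qquad XA^{-1}M_1e=O(r^{-2}).
\tag{16}
$$

The quantities $q=(e,M_2e)$ and $\alpha=2(M_1e,A^{-1}M_1e)$ are the holomorphic extensions of those in Eq. (6).

The two components of Eq. (13) are

$$
(L+\mathcal T)m=-\lambda(1-\Pi)X\Pi n,\qquad\mathcal T=V+A+\Pi+\lambda(1-\Pi)X(1-\Pi),
\tag{17}
$$

$$
Lc+\Big[V+\frac{l(l+1)}{2r^2}+\lambda(e,Xe)\Big]c+\lambda(Xe,m)=0 .
\tag{18}
$$

At the regular pair, $A$ has a gap above the range of $\Pi$, $V\to0$ and $\lambda X\ge-\lambda(N-1)/r$. Hence $\mathcal T$ has a positive lower bound for $r>r_0$. Also $\mathcal T\ge\frac12B-C$, because $\mathcal T-B$ is of first order. A convex combination of these two bounds gives $\mathcal T\ge2\gamma B$ for $r>r_0$, with some $\gamma>0$.

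For nearby complex parameters, $\mathcal T$ changes by a small operator of first order. Therefore $\operatorname{Re}\langle f,\mathcal Tf\rangle\ge\gamma|f|^2$ for $r>r_0$. The source in Eq. (17) is $O(r^{-2})$, so Lemma (b) gives

$$
[m]_2\le C.
\tag{19}
$$

Since $c^2=1-(m,m)$, we may choose the sign of $e$ so that $c-1$ and $c'$ are $O(r^{-4})$. Applying $L$ to this relation and using Eq. (17), we find

$$
2c\,Lc=c'^2+(\nabla m,\nabla m)+2\big(m,(V+A+\lambda X)m\big)+2\lambda c\,(m,Xe).
\tag{20}
$$

Thus $Lc=O(r^{-4})$, and Eq. (18) yields

$$
V=O(r^{-2}).
\tag{21}
$$

To go one order further, let $\chi$ be a smooth cutoff that vanishes near the origin and equals one for $r\ge1$. Set

$$
m_0=-\lambda\chi(r)\,r^{-2}A^{-1}M_1e .
$$

The terms $Lm_0$, $Vm_0$ and $Xm_0$ are $O(r^{-3})$. Consequently both $(L+\mathcal T)m_0$ and $(L+\mathcal T)m$ equal $-\lambda r^{-2}M_1e+O(r^{-3})$. Lemma (b) gives $[m-m_0]_3\le C$.

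It follows that $\nabla m=O(r^{-3})$ and $(m,Xm)=O(r^{-5})$. Moreover,

$$
(m,Am)+\lambda c\,(m,Xe)=\big(m,A(m-m_0)\big)+O(r^{-5})=O(r^{-5}).
$$

Eq. (20) now gives $Lc=O(r^{-5})$. Substitution in Eq. (18), with Eq. (16), leads to

$$
V+\frac{l(l+1)}{2r^2}=-\frac{\lambda q}{r^3}+\frac{\lambda^2\alpha}{2r^4}+O(r^{-5}).
$$

The centrifugal term cancels the tail (3) of $U$. Since $v_{\rm H}-N/r$ is exponentially small, this is Eq. (7). ∎

## IV. Separation of $v_{\rm xc}$ into $v_{\rm x}$ plus a convergent series

We now fix the regular pair $(\lambda_0,w_0)$ and linearize Eq. (13) about it. Besides $\mathcal Y$, we use three complex Banach spaces:

- $\mathcal X$ consists of the bounded radial functions, with the supremum norm.
- $\mathcal B$ consists of the physical functions $g$ with $\|g\|_0<\infty$.
- $\mathcal D$ consists of the admissible $f\in\mathcal B$ with finite norm $\|f\|_0+\|(L+B)f\|_0$.

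The norm of $\mathcal D$ controls $[f]_0$, by Lemma (a). It also controls $\|Rf\|_{H^2}$, because $R(L+B)R^{-1}$ is a Schrödinger operator with domain $H^2$. Note that $n\in\mathcal D$. For $u\in\mathcal X$ we write $\hat u=\sum_{j=1}^Nu(r_j)$.

**Proposition 2.** *For every $(g,\tau)\in\mathcal B\times\mathcal Y$, the system*

$$
(L+\mathcal N)\xi+\hat un=g,\qquad(n,\xi)=\tau
\tag{22}
$$

*has exactly one solution $(\xi,u)\in\mathcal D\times\mathcal X$.*

*Proof. Step 1: the reduced resolvent.* For $g\in\mathcal B$, put $g_{\rm av}=N^{-1}\int\rho\,(n,g)$. Let $\xi=Sg$ be the admissible physical solution of

$$
(L+\mathcal N)\xi=g-g_{\rm av}n,\qquad\int\rho\,(n,\xi)=0 .
$$

It exists because $E$ is isolated and simple, and it satisfies $\|R\xi\|_{H^2}\le C\|g\|_0$.

Write $\xi=ae+\zeta$ with $\Pi\zeta=0$. For large $r$ we have $\langle\zeta,(A+\lambda_0X)\zeta\rangle\ge0$. By Eqs. (16) and (21), the remaining terms of $\langle\xi,\mathcal N\xi\rangle$ are bounded in size by $Cr^{-2}|\xi|^2$. Lemma (c) therefore gives

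$$
[Sg]_{-1}\le C\|g\|_0 .
\tag{23}
$$

Thus $Sg$ grows at most linearly. Such growth does occur, since a general perturbation changes the decay exponent of the density.

*Step 2: compactness.* The product rule for $L$ gives

$$
L(n,Sg)=(n,g)+\mathcal Jg,\qquad\mathcal Jg=-g_{\rm av}-2(\mathcal Nn,\xi)-(\nabla n,\nabla\xi).
\tag{24}
$$

We claim that $\mathcal J$ is compact from $\mathcal B$ to $\mathcal X$. We have

$$
\mathcal Nn=Vn+Am+\lambda_0(cXe+Xm).
$$

By Eqs. (16), (19) and (21), it follows that $|(\mathcal Nn,\xi)|\le Cr^{-2}|\xi|_1$ for large $r$. Also,

$$
(\nabla n,\nabla\xi)=c'a'+\frac{l(l+1)}{r^2}\,ca+(\nabla m,\nabla\zeta).
$$

Together with Eq. (23), these relations show that $|\mathcal Jg+g_{\rm av}|\le C\|g\|_0/r$ for large $r$.

On a fixed ball, we write

$$
(\mathcal Nn,\xi)=(B^{1/2}n,B^{1/2}\xi)+((\mathcal N-B)n,\xi).
$$

The fixed functions $\nabla n$, $B^{1/2}n$ and $(\mathcal N-B)n$ are continuous. By Lemma (a), the functions $\nabla\xi$, $B^{1/2}\xi$ and $\xi$ are bounded and equicontinuous for $\|g\|_0\le1$. The Arzelà-Ascoli theorem and the uniform decay prove the claim.

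Next take $g=\hat un$. Then

$$
(n,\hat un)=u(r)+\int p(\mathbf r,\mathbf r')\,u(r')\,d\mathbf r',
$$

where $p(\mathbf r,\cdot)$ is the density of electrons $2,\dots,N$ in the state $n(\mathbf r)$. The map $\mathbf r\mapsto p(\mathbf r,\cdot)\in L^1$ is continuous, and at infinity it approaches the density of $e(\hat{\mathbf r})$. Its range is therefore precompact in $L^1$. Hence the integral operator is a norm limit of operators of finite rank. We conclude that

$$
\Gamma u=L(n,S\hat un)
\tag{25}
$$

defines an operator on $\mathcal X$ that is the identity plus a compact operator.

*Step 3: kernel and range.* Constants belong to the kernel of $\Gamma$. Conversely, suppose that $\Gamma u=0$, and put $\sigma=(n,S\hat un)$. Since $\sigma$ and $\nabla\sigma$ grow at most linearly, we may integrate by parts against $\rho$. This gives $\int\rho|\nabla\sigma|^2=0$. As $\int\rho\sigma=0$, we obtain $\sigma=0$. By antisymmetry,

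$$
0=\int\rho\,\bar u\,\sigma=\big\langle\hat u\Psi,(H_N-E)_\perp^{-1}\hat u\Psi\big\rangle ,
\tag{26}
$$

where the inverse is taken on the orthogonal complement of $\Psi$. That inverse is strictly positive, so $\hat u\Psi$ is a multiple of $\Psi$.

An eigenfunction of a many-body Schrödinger operator with one- and two-body potentials in $L^s_{\rm loc}(\mathbb R^3)$, $s>2$, cannot vanish on a set of positive measure [17]. Applying this to a nonzero spin component of $\Psi$ shows that $\hat u$, and hence $u$, is constant.

By the Fredholm alternative, the range of $\Gamma$ has codimension one. Integration by parts gives $\int\rho\,\Gamma u=0$ for all $u$. The range is therefore exactly the set of functions in $\mathcal X$ whose integral against $\rho$ vanishes.

*Step 4: solution of the system.* By Step 3 we can solve

$$
\Gamma u=L(n,Sg)-L\tau .
$$

We fix the free constant in $u$ by requiring $(g-\hat un)_{\rm av}=0$. Then $\xi=S(g-\hat un)+tn$ satisfies the first of Eqs. (22) for every number $t$. The function $(n,\xi)-\tau$ is annihilated by $L$, so it is constant. We choose $t$ to make it zero.

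So far $\xi=ae+\zeta$ is only known to grow at most linearly. However,

$$
(L+\mathcal T)\zeta=(1-\Pi)\big(g-\hat un-\lambda_0X\Pi\xi\big),
$$

and the right side is bounded by Eq. (16). Lemma (b) shows that $\zeta$ is bounded. The density constraint $\tau=ca+(m,\zeta)$, with $c\to1$, then shows that $a$ is bounded too. Hence $\|\xi\|_0<\infty$, and Lemma (a) gives $\xi\in\mathcal D$.

For uniqueness, let $g=0$ and $\tau=0$. Then $(\hat un)_{\rm av}=0$ and $\xi=-S\hat un+tn$ for some $t$. The constraint gives $\Gamma u=0$, so $u$ is constant. The condition on its average forces $u=0$, and then $t=0$. ∎

*Proof of the Theorem.* Keep $E$ fixed and consider

$$
\mathcal F(f,w;\lambda,\tau)=\Big(R^{-1}\big[H_N(v_s+w,\lambda)-E\big]Rf,\ \ (f,f)-1-\tau\Big).
\tag{27}
$$

This is a continuous polynomial map from $\mathcal D\times\mathcal X\times\mathbb C\times\mathcal Y$ to $\mathcal B\times\mathcal Y$. For the first component, this follows from Eq. (12), since $\mathcal N-B$ is of first order. For the second, it follows from

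$$
L(f,f)=2\big((L+B)f,f\big)-2\big(B^{1/2}f,B^{1/2}f\big)-(\nabla f,\nabla f).
$$

The map vanishes at $(n,w_0;\lambda_0,0)$. By Proposition 2 and the open mapping theorem, its derivative in $(f,w)$ at that point is an isomorphism. The holomorphic implicit function theorem gives a locally unique solution $f(\lambda,\tau)$, $w(\lambda,\tau)$ of $\mathcal F=0$.

For real $\lambda$ and $\tau$ the solution is real, by uniqueness. If also $\int\rho\tau=0$, then $Rf/\sqrt N$ is a normalized eigenfunction with eigenvalue $E$ and density $\rho'=\rho(1+\tau)$. The Hamiltonian is a small, relatively bounded perturbation of the original one. It therefore has exactly one eigenvalue near $E$, and that eigenvalue is its isolated nondegenerate ground level. In the same way, the ground term of the ion remains isolated and lowest.

Now set $\tau=0$ and make the replacement (14), which is holomorphic in $\lambda$. This defines $w_\lambda$ and enforces condition 3. Proposition 1 applies uniformly on a sufficiently small disc $D$. It shows that $w_\lambda$ is continuous, vanishes at infinity and obeys Eq. (7). This proves (a) and (b).

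A ground state minimizes the constrained search for its own density, so

$$
F_\lambda[\rho']=E-\int\rho'\,\big[v_s+w(\lambda,\tau)\big].
$$

This expression is jointly analytic. The Hellmann-Feynman theorem at fixed $E$ gives $\int\rho'\delta w+\langle V_{\rm ee}\rangle\delta\lambda=0$. Hence

$$
\delta F=\langle V_{\rm ee}\rangle\,\delta\lambda-\int(v_s+w)\,\delta\rho',
\tag{28}
$$

which proves (c). ∎

*Proof of the Corollary.* Take $(\lambda_0,w_0)=(0,0)$. Eq. (8) is the Taylor series of the holomorphic function $v_{\rm xc}^\lambda$. Since the remainder in Eq. (7) is uniform on a complex disc, Cauchy's formula gives Eqs. (10) and (11) term by term. The value of $q_0$ is the quadrupole moment of a hole with zero magnetic quantum number. For $l=0$ the ion is spherical, so $q(\lambda)=0$.

By Eq. (28), $\partial_\lambda F_\lambda$ at $\lambda=0$ is the Hartree plus exchange energy of the Kohn-Sham determinant. The higher Taylor coefficients of $F_\lambda$ are, by definition, the Görling-Levy correlation energies. Interchanging the derivatives in $\lambda$ and $\tau$ identifies the coefficients in Eq. (8) as the functional derivatives of these energies.

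To first order, the Hamiltonian is perturbed by $V_{\rm ee}-\hat v_{\rm H}-\hat v_{\rm x}$. Only single excitations $i\to a$ change the density at this order, and their matrix elements are $-\langle\phi_a,(v_{\rm x}+K)\phi_i\rangle$. The vanishing of the first-order density change is therefore Eq. (9). The difference $u$ of two bounded solutions makes the last expression in Eq. (26) vanish with $\Psi=\Phi$. Hence $u$ is constant, whether or not it was assumed radial.

Differentiating $E-E^+=\epsilon_H$ at $\lambda=0$ gives $\langle\phi_H,(v_{\rm x}+K)\phi_H\rangle=0$. The example with $q_1\neq0$ is constructed in Appendix B. ∎

## V. Comparison with earlier results and with an approximate scheme

The Corollary applies to the exchange problem of Ref. [4] without any smallness assumption. It requires only that the Kohn-Sham potential and its highest level have the form described in Sec. II. It also proves, for these densities, the familiar $-1/r$ tail and highest-orbital condition of the OEP literature [3,18].

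By scaling, it describes electrons with the full Coulomb repulsion at high density. For $\rho_\eta(r)=\eta^3\rho(\eta r)$ and $\eta>1/\lambda_*$,

$$
v_{\rm xc}([\rho_\eta];r)=\eta\,v_{\rm x}(\eta r)+\sum_{k\ge2}\eta^{2-k}\,v_{\rm c}^{(k)}(\eta r),
\tag{29}
$$

uniformly in $r$.

The second-order potential, defined as the density derivative of the second-order energy, thus exists for a free atom with its continuum. For $l=0$ its tail is $-\alpha_0/2r^4$ with $\alpha_0>0$, which is the form found in Ref. [12]. We have not analyzed the representation of the second-order integral equation used in Refs. [11,13]. Whatever obstruction arises there, it does not prevent the existence of this potential or of any higher order.

Consider next a real atom whose exact density is a closed-shell density, and suppose that the physical pair $(1,-Z/r-v_s)$ is regular. Subtracting Eq. (10) from Eq. (7) gives

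$$
v_{\rm c}(r)=\frac{q(1)-q_0}{r^3}-\frac{\alpha(1)}{2r^4}+O(r^{-5}),
\tag{30}
$$

where $q(1)$ and $\alpha(1)$ belong to the true ion. Eq. (7) is a proof, under these hypotheses, of the expansion proposed in Ref. [10].

For Be, where $l=0$, polarization gives the leading term of $v_{\rm c}$. For Ne, where $l=1$, the coefficient of $r^{-3}$ is the difference between the quadrupole moment of Ne$^+$ and that of a frozen Kohn-Sham hole. We have not evaluated it for Ne, but Appendix B shows that no general identity makes it vanish.

One of the approximate schemes examined in Ref. [4] defines $v_{\rm c}^{\rm B}=v_{\rm xc}[\rho]-v_{\rm x}[\rho_{\rm HF}]$, where $\rho_{\rm HF}$ is the Hartree-Fock density. If $\rho_{\rm HF}$ is also a closed-shell density with the same $l$, Eq. (10) gives

$$
v_{\rm c}^{\rm B}-v_{\rm c}=\frac{q_0[\rho]-q_0[\rho_{\rm HF}]}{r^3}+O(r^{-5}).
\tag{31}
$$

For $l=0$ the relative error of this scheme therefore tends to zero at infinity. For $l>0$ the error enters at order $r^{-3}$, unless the highest Kohn-Sham orbitals of the two densities have the same $\langle r^2\rangle$.

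We have not shown that $\lambda_*>1$ for Be or Ne. Nor have we proved that their exact densities satisfy the hypotheses of Eq. (30), although these are the usual assumptions about these atoms. Spherical symmetry is essential to the proof, and nodal surfaces of the highest orbital are known to alter the asymptotics in molecules [19].

## Appendix A: Pointwise estimates

We first prove part (a) of the Lemma. For $s>0$, the operator $G=(-\frac12\nabla^2+B+s)^{-1}$ is convolution in $\mathbf r$ with the operator-valued kernel

$$
\int_0^\infty e^{-t(B+s)}\,p_t(\mathbf r)\,dt,\qquad p_t(\mathbf r)=(2\pi t)^{-3/2}e^{-r^2/2t}.
$$

We have $\|B^{1/2}e^{-tB}\|\le t^{-1/2}$. For fixed $\beta>0$, we also have

$$
\int p_t\,e^{\beta r}d\mathbf r\le Ce^{Ct},\qquad\int|\nabla p_t|\,e^{\beta r}d\mathbf r\le Ct^{-1/2}e^{Ct}.
$$

The norms of the kernels of $\nabla G$ and $B^{1/2}G$ therefore have integrals $O(s^{-1/2})$ against $e^{\beta r}$. By Young's inequality, both operators have norm $O(s^{-1/2})$ on weighted $L^\infty$ and $L^2$ spaces whose weight has a bounded logarithmic gradient. The weights $(1+r)^k$ and $R$ are of this type.

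For large $s$, the equation can be written as

$$
f=G(g+sf)+G\big[\mathbf b\cdot\nabla f-(\mathcal T-B)f\big].
\tag{A1}
$$

The last term defines a contraction for the norm $[f]_k$, and also for the weaker norm $\big[\int\rho\,(|\nabla f|^2+|f|_1^2)\big]^{1/2}$. An admissible $f$ is finite in the weaker norm, so it equals the Neumann series generated by $G(g+sf)$. That series also converges in $[\,\cdot\,]_k$, which proves the bound.

Under a translation by $\mathbf y$ with $|\mathbf y|\le1$, the kernels of $\nabla G$ and $B^{1/2}G$ change in the weighted $L^1$ norm by at most

$$
C|\mathbf y|^{1/2}\int_0^\infty t^{-3/4}e^{-(s-C)t}dt .
$$

Applied to Eq. (A1), this gives the Hölder estimate.

For parts (b) and (c) we use a comparison argument of the kind applied to atomic densities in Ref. [20]. Let $a(r)=\gamma$ in case (b), and $a(r)=-C_0r^{-2}$ in case (c). Kato's inequality for vector-valued functions gives, in the weak sense,

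$$
(L+a)|f|\le|g|\qquad(r>r_0).
$$

Choose $r_1>r_0$ large. In case (b), take $\omega=r^{-k}$. Since $\mathbf b$ is bounded, $(L+a)\omega\ge\gamma\omega/2$ for $r\ge r_1$. In case (c), take $\omega=r$. By Eq. (3), $(L+a)\omega\ge\kappa_H/2$ for $r\ge r_1$.

Sobolev's inequality in the three variables $\mathbf r$ gives $|f|\le C\|Rf\|_{H^2}$ for $r\le r_1$. We can therefore choose a constant $C_1$, bounded by the right side of the asserted estimate, such that $C_1\omega\ge|f|$ at $r=r_1$ and $C_1(L+a)\omega\ge|g|$ for $r>r_1$.

Let $z$ be the positive part of $|f|-C_1\omega$ for $r>r_1$, and zero elsewhere. Testing the differential inequality with $\rho z$ and using Eq. (2), we obtain

$$
0\ge\int\rho\,\big(\tfrac12|\nabla z|^2+az^2\big)=\int\Big[\tfrac12|\nabla(Rz)|^2+(v_s+U+a-\epsilon_H)(Rz)^2\Big].
$$

For $r_1$ large, the coefficient of $(Rz)^2$ is at least $|\epsilon_H|/2$ on the support of $z$. Hence $z=0$, which bounds $\|f\|_k$ in case (b) and $\|f\|_{-1}$ in case (c). Part (a) completes the proof. ∎

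## Appendix B: A closed $p$ shell with an $r^{-3}$ correlation tail

Let $v_s=-\delta^{-2}$ for $|r-1|<\delta$, and $v_s=0$ elsewhere. After the substitution $r=1+\delta t$, the radial problem is $\delta^{-2}$ times a fixed one-dimensional square well, up to the centrifugal term. As $\delta\to0$, the nodeless radial functions with angular momentum $l'\le3$ concentrate at $r=1$, and their overlaps tend to one. Their energies satisfy $\epsilon_{l'}-\epsilon_0\to l'(l'+1)/2$. All radial excitations cost at least a constant times $\delta^{-2}$.

Filling the nodeless $s$ and $p$ shells gives a closed-shell density with $N=8$ and $l=1$. Form the ion by removing one $p_0$ spin orbital, and let $J_{\rm h}$ and $K_{\rm h}$ be the Coulomb and exchange operators of that orbital. First-order perturbation theory for the ion gives

$$
q_1=2\sum_{i,a}\frac{\langle i|r^2P_2|a\rangle\,\langle a|(K+v_{\rm x})+(J_{\rm h}-K_{\rm h})|i\rangle}{\epsilon_a-\epsilon_i}.
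\tag{B1}
$$

Here $i$ is occupied in the ion, and $a$ runs over the unoccupied states of the atom, including the continuum. Transitions into the hole have zero quadrupole matrix element.

The operator $K+v_{\rm x}$ is rotationally invariant, so it produces only radial excitations. Eq. (9) says that $v_{\rm x}$ minimizes

$$
\sum_{i,a}\frac{|\langle a|K+v|i\rangle|^2}{\epsilon_a-\epsilon_i}
$$

over bounded radial $v$, where $i$ now runs over the orbitals of the atom. The Coulomb potentials of products of occupied orbitals are bounded uniformly in $\delta$. Comparison with $v=0$ therefore shows that the minimum is $O(\delta^2)$. By the Cauchy-Schwarz inequality, $K+v_{\rm x}$ contributes $O(\delta^2)$ to Eq. (B1). The radial excitations produced by $J_{\rm h}-K_{\rm h}$ also contribute $O(\delta^2)$.

What remains are the nodeless transitions $s\to d_0$ and $p_m\to f_m$, whose radial integrals tend to one. On the unit sphere, a surface charge that is a spherical harmonic of order $k$ generates $4\pi/(2k+1)$ times itself as potential. Hence $J_{\rm h}=1+\frac25P_2$. For orbitals with the same spin as the hole,

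$$
K_{\rm h}\,s=\big(\tfrac13+\tfrac23P_2\big)s,\qquad K_{\rm h}\,p_{\pm1}=\big(\tfrac15+\tfrac25P_2\big)p_{\pm1}.
$$

The squared matrix elements of $P_2$ are $1/5$ for $s\to d_0$, $27/175$ for $p_0\to f_0$, and $18/175$ for each of $p_{\pm1}\to f_{\pm1}$. The limiting excitation energies are $3$ for $s\to d$ and $5$ for $p\to f$. For the $p$ orbitals with the same spin as the hole, the Coulomb and exchange terms cancel. Therefore

$$
\lim_{\delta\to0}q_1=2\left[\frac13\cdot\frac15\Big(\frac25+\frac25-\frac23\Big)+\frac15\cdot\frac{63}{175}\cdot\frac25\right]=\frac{424}{5625}.
\tag{B2}
$$

Thus $q_1>0$ for small $\delta$. For such a density and all sufficiently small $\lambda>0$, the full correlation potential $v_{\rm xc}^\lambda-\lambda v_{\rm x}$ is positive at large distance and decays exactly as $r^{-3}$. By Eq. (29), the same holds at the physical interaction strength for sufficiently compressed copies of this density.
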